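\documentclass[aps,pre,amsmath,amssymb,amsfonts,onecolumn,notitlepage]{revtex4-1}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\td}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wi}{W_\mathrm{irr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Minimal dissipation with inertia: exact $\delta$ peaks and the range of linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Driving protocols of least dissipation contain steps and $\delta$ peaks. For systems with inertia this is known from harmonic models, from short-time expansions, and from linear-response theory. We analyze the full nonlinear control problem for underdamped Langevin dynamics. For interacting, anharmonic systems driven through the position or stiffness of a trap, we prove that at every amplitude and duration the global optimum consists of a smooth part and two boundary peaks. The peaks carry equal kinetic energies, which fix the minimal work through an exact sum rule. For general couplings, with amplitude $\eps$ small compared with the friction $\gamma$, the protocol from linear response misses the true minimum by at most $C\eps^4/\gamma^2$. The scale $|\eps|\sim\gamma$ is sharp. Below an explicit critical value of $\gamma/|\eps|$, rapidly oscillating protocols beat the linear-response optimum by a finite factor, however weak the driving.
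\end{abstract}

\maketitle

\section{Introduction}

An isothermal process of finite duration costs more work than the change in free energy. Making the difference $\Wi=W-\Delta F$ as small as possible is a basic task of thermodynamics. For slow processes the answer is geometric, and the optimal protocols are smooth geodesics \cite{Salamon1983,Sivak2012}.

At finite speed, stochastic thermodynamics \cite{Seifert2012} gives a different picture. Optimal protocols of overdamped systems jump at both ends \cite{Schmiedl2007,Blaber2021,Zhong2022}. With inertia, Gomez-Marin, Schmiedl, and Seifert found additional $\delta$ peaks, analytically for a moving harmonic trap and numerically for a stiffening one \cite{Gomez2008}. They expected the peaks to persist in anharmonic potentials. Exact solutions have since been obtained for further linear models \cite{Luo2026,Yao2026}. Anharmonic systems have been treated under full control of the potential with regularized dynamics \cite{Sanders2024}. Most recently, Blaber showed that peaks are optimal for general inertial systems to leading order in a short duration \cite{Blaber2026}.

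Bonan\c{c}a and Deffner \cite{Bonanca2018} took a simpler route. They minimized the quadratic form of linear-response theory numerically, recovered smoothed steps and peaks, and suggested that these protocols remain useful well beyond weak driving. Later work supplied analytical solutions and a symmetry of the linear problem \cite{Naze2022,Naze2023,Loos2024}, numerical tests for overdamped traps \cite{Kamizaki2022}, and higher response orders \cite{DAmbrosia2025}. A $\delta$ peak, however, is not a small perturbation in the usual sense, and whether linear response applies to it was left open in Ref.~\cite{Naze2023}. We know of no theorem that gives the form of the global optimum of a nonlinear inertial system with one control parameter at finite duration, or that bounds its distance from the linear-response optimum.

This paper has three aims. First, we prove the step and peak structure arbitrarily far from equilibrium for trap-driven anharmonic systems, and we derive exact laws for the peaks. Second, we bound the error of the linear-response protocol for general couplings, uniformly at weak friction. Third, we find the exact threshold at which this protocol stops being optimal in the joint limit of weak driving and weak friction. Following Ref.~\cite{Bonanca2018}, we call weak driving at any speed class 1, and arbitrary driving class 3.

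\section{Optimal control with impulses \label{sec:control}}

We consider coordinates $q$ in $\mathbb{R}^d$ or on a $d$-dimensional torus, with Hamiltonian $H_\lambda=|p|^2/2+U(q)+\lambda V(q)$. Mass and temperature are set to one. The dynamics is
\begin{equation}
\label{eq:langevin}
\td q=p\,\td t,\qquad \td p=-(\nabla U+\lambda\nabla V+\gamma p)\,\td t+\sigma\,\td B,\qquad \sigma=\sqrt{2\gamma}>0,
\end{equation}
where $B$ is a Brownian motion. The system starts in the canonical state $\pi_0$, where $\pi_\lambda\propto e^{-H_\lambda}$. A protocol is any smooth function with $\lambda(0)=0$ and $\lambda(\tau)=\eps$. By It\^o's formula its mean work is
\begin{equation}
\label{eq:work}
W=\int_0^\tau\dot\lambda\,\la V\ra_t\,\td t=\la H_\eps\ra_\tau-\la H_0\ra_0+\gamma\int_0^\tau\big(\la|p|^2\ra_t-d\big)\,\td t .
\end{equation}
We write $W^*$ and $\Wi^*$ for the infima over all protocols. The letters $c$ and $C$ denote positive constants that may change from line to line.

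Two assumptions are made throughout.
\begin{itemize}
\item[(A)] $U$ and $V$ are smooth, and each of their derivatives of order two or higher is bounded. On $\mathbb{R}^d$, both $U$ and $U+\eps V$ are at least $c|q|^2-C$.
\item[(B)] $|\nabla V(q)|\ge c\min\{1,\mathrm{dist}(q,Z)\}$ for some finite, possibly empty, set $Z$.
\end{itemize}
Condition (B) holds for linear $V$, for nondegenerate quadratic $V$, and on the torus whenever the critical points of $V$ are nondegenerate. We abbreviate
\begin{equation}
K=\tfrac12|\nabla V|^2,\qquad G_t=\la|\nabla V|^2\ra_t .
\end{equation}

\emph{Generalized protocols.} We use Goh's transformation \cite{Goh1966} and take the impulse $\Lambda(t)=\int_0^t\lambda\,\td s$ as the control. For $X=(q,P)$ with $P=p+\Lambda\nabla V$, Eq.~\eqref{eq:langevin} becomes
\begin{equation}
\label{eq:goh}
\begin{split}
\td q&=(P-\Lambda\nabla V)\,\td t,\\
\td P&=\big[-\nabla U-\gamma P+\Lambda(\gamma\nabla V+\nabla^2V\,P)\big]\td t-\nabla K\,\td\nu+\sigma\,\td B ,
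\end{split}
\end{equation}
where $\nabla^2V$ is the Hessian and $\td\nu=\Lambda^2\td t$. Since $\Lambda$ enters quadratically, fast oscillations leave a trace in weak limits. As in the theory of quadratic impulses of Bressan and Rampazzo \cite{Bressan1993}, we record this trace by a measure.

A \emph{generalized protocol} consists of $z=(\Lambda,\ell)\in L^2[0,\tau]\times\mathbb{R}$, with Hilbert norm $|z|$, and a finite measure $\mu\ge0$ on $[0,\tau]$. Its dynamics is Eq.~\eqref{eq:goh} with $\td\nu=\Lambda^2\td t+\td\mu$, started from $\pi_0$. Its work is
\begin{equation}
\label{eq:genwork}
W(z,\mu)=\la H_\eps(q,P-\ell\nabla V)\ra_\tau-\la H_0\ra_0+\gamma\int_0^\tau\la|P-\Lambda\nabla V|^2-d\ra_t\,\td t+\gamma\int G_t\,\td\mu ,
\end{equation}
and we put $W(z)=W(z,0)$. A smooth protocol has $\mu=0$ and total impulse $\ell=\Lambda(\tau)$. If $\mu=0$ and $\Lambda\in C^1[0,\tau]$, then $z$ represents
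\begin{equation}
\label{eq:form}
\lambda(t)=a\,\delta(t)+\dot\Lambda(t)+b\,\delta(t-\tau),\qquad a=\Lambda(0),\quad b=\ell-\Lambda(\tau),
\end{equation}
with steps of heights $\dot\Lambda(0)$ and $\eps-\dot\Lambda(\tau)$. The measure $\mu$ switches on Kapitza's effective potential $K$ \cite{Landau}, and the last term of Eq.~\eqref{eq:genwork} is the heat produced by the fast oscillation.

We need two properties of Eq.~\eqref{eq:goh}. The noise is additive, so the equation can be solved path by path. Let $R=1+|X_0|+\max_t|B_t|$, for which $\la e^{cR^2}\ra<\infty$. All coefficients and their derivatives grow at most linearly, and $\td\nu$ multiplies a function of $q$ alone. Gronwall's inequality therefore gives uniqueness and $|X_t|\le CR$, uniformly for bounded $\nu([0,\tau])$.

The first property is continuity: $W$ converges whenever $z_n\rightharpoonup z$ and $\nu_n\rightharpoonup\nu$ weakly. Indeed, for each path $q_n$ is bounded in $H^1$ and $P_n-\sigma B$ is bounded in total variation. Along a subsequence, $q_n$ converges uniformly and $P_n$ converges in $L^2$. This suffices to pass to the limit in Eq.~\eqref{eq:goh}, including the value $P_\tau$, and dominated convergence handles Eq.~\eqref{eq:genwork}.

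Every generalized protocol is such a limit of smooth ones. To see this, approximate $\Lambda$ by smooth $\Lambda_n$ and $\mu$ by smooth densities $m_n>0$. Take $\Lambda_n+\sqrt{2m_n}\sin\omega_nt$ with $\omega_n$ large, and restore the boundary conditions by a change that is small in $L^2$. Hence generalized protocols have the same infimum $W^*$.

The second property is smoothness. For $\td\mu=m\,\td t$, we may differentiate Eq.~\eqref{eq:goh} and apply Gronwall's inequality to the resulting linear equations. With $\gamma=\sigma^2/2$, this shows that
\begin{equation}
\label{eq:smooth}
X_t\ \text{is a smooth function of }(X_0,\Lambda,m,\sigma),\ \text{with each derivative bounded by }Ce^{CR},
\end{equation}
uniformly in $t$ and on bounded sets of $(\Lambda,m,\sigma)\in L^2\times L^1\times\mathbb{R}$. This bound has all moments, which justifies differentiating under averages below.

\emph{Dissipation bounds the impulse.} Fix $\eta_0$, $\gamma_0$, and $\tau_0$. We claim that for $\gamma\le\gamma_0$ and $\tau\le\tau_0$,
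\begin{equation}
\label{eq:apriori}
\Wi\le\gamma\eta_0^2\quad\Longrightarrow\quad |z|^2+\mu([0,\tau])\le C\,\Wi/\gamma\quad\text{and}\quad c\le G_t\le C,
\end{equation}
with constants independent of $\eps$, $\gamma$, and $\tau$. By continuity it suffices to treat smooth protocols. For these the phase-space density $\rho_t$ obeys the standard entropy balance \cite{Seifert2012}
\begin{equation}
\label{eq:entropy}
\Wi=D(\rho_\tau\|\pi_\eps)+\gamma\int_0^\tau I\,\td t,\qquad I=\la|p+\nabla_p\ln\rho_t|^2\ra_t ,
\end{equation}
where $D$ is the relative entropy. Put $\eta^2=\Wi/\gamma$, so that $\int I\,\td t\le\eta^2$. For a vector field $\xi$, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:cs}
|\la p\cdot\xi-\nabla_p\cdot\xi\ra|\le\big(I\,\la|\xi|^2\ra\big)^{1/2}.
\end{equation}
The choice $\xi=p$ yields $k:=\la|p|^2\ra\le2d+I$. For $\xi=\nabla f(q)$ the left side is $|\td\la f\ra/\td t|$. Taking $f=|q|^2$ on $\mathbb{R}^d$ shows that $\la|q|^2\ra$, and hence $G$, stays bounded. Taking $f=V$ and $f=|\nabla V|^2$ gives $|j|+|\dot G|\le C\sqrt{IG}$, where $j=\la p\cdot\nabla V\ra$.

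Next we bound $G$ from below. For each noise path the flow of Eq.~\eqref{eq:langevin} has Jacobian $e^{-\gamma d\,t}$, so $\rho_t\le C$. The event $|p|>2\sqrt{1+k}$ has probability at most $1/4$. By the bound on $\rho_t$, so does the event that $|p|\le2\sqrt{1+k}$ and $\mathrm{dist}(q,Z)\le c/\sqrt{1+k}$. Assumption (B) then gives $G\ge c/(1+k)$. Thus $|\dot G|/G\le C(1+I)$, and integration gives $G\ge c$.

Finally, $\td j/\td t=n-\gamma j-\lambda G$ with $n=\la p\cdot\nabla^2V\,p-\nabla U\cdot\nabla V\ra$. Since $j(0)=0$,
\begin{equation}
\label{eq:Lam}
\Lambda(t)=-\frac{j}{G}+\int_0^t\Big(\frac{n-\gamma j}{G}-\frac{j\dot G}{G^2}\Big)\td s .
\end{equation}
The function $f=\Delta V-\nabla U\cdot\nabla V$ has zero mean in $\pi_0$, so Eq.~\eqref{eq:cs} gives $|\la f\ra_t|\le C\eta$. Together with the choice $\xi=\nabla^2V\,p$, this yields $|n|\le C(\eta+\sqrt I+I)$. The integral in Eq.~\eqref{eq:Lam} and the $L^2$ norm of $j/G$ are therefore at most $C\eta$.

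It remains to bound $\ell=\Lambda(\tau)$. For every $\theta$, the function $\exp(\theta\,p\cdot\nabla V-\theta^2K)$ has mean one in $\pi_\eps$. The Gibbs variational inequality then gives $D(\rho_\tau\|\pi_\eps)\ge j(\tau)^2/2G_\tau$, so $|j(\tau)|\le C\eta$. This proves Eq.~\eqref{eq:apriori}.

A minimizing sequence thus has weak limit points $z$ and $\nu$, and $\td\nu\ge\Lambda^2\td t$ by weak lower semicontinuity. By continuity of $W$, \emph{an optimal generalized protocol exists at every amplitude}.

\emph{Optimality conditions.} Let $\mu=0$. Denote by $L_u$ the generator of Eq.~\eqref{eq:goh} for constant $\Lambda=u$, and put $l_u=\gamma(|P-u\nabla V|^2-d)$. Let $\phi_t(x)$ be the mean of the final energy plus $\int_t^\tau l_\Lambda\,\td s$, given $X_t=x$. By Eq.~\eqref{eq:smooth}, $\phi_t$ is smooth, with derivatives bounded by $Ce^{C|x|}$. It solves the backward equation
\begin{equation}
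\partial_t\phi_t=-L_{\Lambda(t)}\phi_t-l_{\Lambda(t)},\qquad \phi_\tau=H_\eps(q,P-\ell\nabla V),
\end{equation}
in integrated form. The Pontryagin Hamiltonian is quadratic in $u$,
\begin{equation}
h(t,u)=\la L_u\phi_t+l_u\ra_t=h_0(t)+h_1(t)\,u+h_2(t)\,u^2 .
\end{equation}
Applying It\^o's formula to $\phi$ along a perturbed process gives the first variation
\begin{equation}
\label{eq:var}
\delta W=\int_0^\tau\big(E\,\delta\Lambda+h_2\,\delta m\big)\,\td t-j_f\,\delta\ell,\qquad E=h_1+2h_2\Lambda,\quad j_f=\la(P-\ell\nabla V)\cdot\nabla V\ra_\tau .
\end{equation}

Call $\la\mathcal{D}\phi_t+f\ra_t$ a \emph{moment} if $f$ and the coefficients of the differential operator $\mathcal{D}$ grow polynomially, together with their derivatives. The $h_i$ are moments. The time derivative of a moment is $\la[L_\Lambda,\mathcal{D}]\phi_t-\mathcal{D}l_\Lambda+L_\Lambda f\ra_t$, a polynomial in $\Lambda(t)$ whose coefficients are again moments. Moments are thus continuous, and they are $C^{n+1}$ if $\Lambda$ is $C^n$. By induction,
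\begin{equation}
\label{eq:reg}
E=0\ \text{ and }\ h_2>0\ \text{on }[0,\tau]\quad\Longrightarrow\quad\Lambda=-h_1/2h_2\in C^\infty[0,\tau].
\end{equation}

The peaks are constrained by invariance under time translations. Let $\Lambda\in C^1[0,\tau]$ be arbitrary. The derivative $\partial_th=\la L_\Lambda(L_u\phi+l_u)-L_u(L_\Lambda\phi+l_\Lambda)\ra$ vanishes at $u=\Lambda(t)$, so $\td h(t,\Lambda(t))/\td t=E\dot\Lambda$. Moreover, $h(0,0)=0$ because $\pi_0$ is stationary under $L_0$. Also $h(\tau,\ell)=\eps j_f$, because under $L_\ell$ the pair $(q,P-\ell\nabla V)$ follows Eq.~\eqref{eq:langevin} with $\lambda=0$. Expanding these two values around $u=\Lambda(0)$ and $u=\Lambda(\tau)$, we obtain the derivative of $W$ in the direction $\dot z:=(\dot\Lambda,\eps)$,
\begin{equation}
\label{eq:noether}
W'(z)[\dot z]=h_2(0)\,a^2-h_2(\tau)\,b^2-E(0)\,a-E(\tau)\,b .
\end{equation}

At a stationary point this gives $h_2(0)a^2=h_2(\tau)b^2$. Suppose in addition that $a=b=0$. Every term on the right of Eq.~\eqref{eq:noether} then contains two vanishing factors. Differentiating the identity in any $C^1$ direction $y$ gives $W''(z)[\dot z,y]=0$. Since $\dot z\neq0$ for $\eps\ne0$, \emph{a stationary protocol without peaks has a degenerate second variation}.

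\section{Optimal driving in class 3 \label{sec:class3}}

We now let $\eps\neq0$ be arbitrary and assume that
\begin{equation}
\label{eq:closed}
K=\alpha V+\text{const}.
\end{equation}
This holds for a moving harmonic trap or a uniform force, where $V$ is linear and $\alpha=0$. It also holds for an isotropic trap of variable stiffness, where $V=|q|^2/2$ and $\alpha=1$. The potential $U$ may contain any interactions and barriers compatible with (A).

Under Eq.~\eqref{eq:closed}, the Kapitza force can be applied directly through $\lambda$, without its heat cost. Given $(z,\mu)$, let $M(t)=\mu([0,t])$ and $\tilde z=(\Lambda+\alpha M,\ell+\alpha M(\tau))$. Then $(q,P+\alpha M\nabla V)$ solves Eq.~\eqref{eq:goh} for $(\tilde z,0)$, and $P-\Lambda\nabla V$ is unchanged. Hence
\begin{equation}
W(z,\mu)=W(\tilde z)+\gamma\int G_t\,\td\mu .
\end{equation}
Every optimum therefore has $\mu=0$. Differentiating this identity with respect to $\mu$ at an optimum, where $W'(z)=0$, gives $h_2=\gamma G_t>0$. By Eq.~\eqref{eq:reg}, $\Lambda$ is smooth, and by Eq.~\eqref{eq:noether}, $G_0a^2=G_\tau b^2$.

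To find the dependence on the duration, we start an optimal $\Lambda$ from $\pi_0$ at time $s$ instead of time zero. For $s<0$ we continue $\Lambda$ by the constant $a$. This is a generalized protocol of duration $\tau-s$, with work $\la\phi_s-H_0\ra_{\pi_0}$. Its $s$ derivative is $-\la L_{\Lambda(s)}\phi_s+l_{\Lambda(s)}\ra_{\pi_0}$, which at $s=0$ equals $-h(0,a)=\gamma G_0a^2$. For both signs of $s$,
\begin{equation}
W^*(\tau-s)\le W^*(\tau)+\gamma G_0a^2s+o(s),
\end{equation}
so $\td W^*/\td\tau=-\gamma G_0a^2$ wherever the derivative exists.

This relation can be integrated. The sudden quench $z=0$ gives $W^*\le\eps\la V\ra_0=W^*(0)$. By Eqs.~\eqref{eq:smooth} and \eqref{eq:apriori}, the optimal $\Lambda=-h_1/2\gamma G$ is then bounded uniformly for $\tau\le\tau_0$, and so is the above $s$ derivative. Hence $W^*(\tau-s)\le W^*(\tau)+Cs$ for $0\le s\le\tau$. Also, $W^*$ is nonincreasing, since one may wait in equilibrium before starting. Thus $W^*$ is locally Lipschitz on $[0,\infty)$.

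\medskip
\noindent\textbf{First main result.} \emph{Assume \textup{(A)}, \textup{(B)}, and Eq.~\eqref{eq:closed}. For every $\eps\ne0$, $\gamma>0$, and $\tau>0$, a globally optimal protocol exists, and every optimal protocol has the form \eqref{eq:form} with $\Lambda\in C^\infty[0,\tau]$. Its peaks obey}
\begin{equation}
\label{eq:sumrule}
G_0\,a^2=G_\tau\,b^2,\qquad W^*(\tau)=\eps\la V\ra_0-\gamma G_0\int_0^\tau a(s)^2\,\td s ,
\end{equation}
\emph{where $a(s)$ is the initial weight of any optimal protocol of duration $s$. Both peaks are nonzero unless the second variation is degenerate.}
\medskip

The first peak injects the kinetic energy $E_\mathrm{kick}=G_0a^2/2$. Because $j_f=0$, the last peak removes $G_\tau b^2/2$, which is the same amount. This balance was observed for the moving harmonic trap in Ref.~\cite{Gomez2008}, and we now see that it survives interactions and anharmonicity. The sum rule reads $\td W^*/\td\tau=-2\gamma E_\mathrm{kick}$. The peaks therefore determine all of the work saved relative to a quench.

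Two known cases provide checks. For a moving trap of unit stiffness, $\Wi^*=\gamma\eps^2/(\tau+2\gamma)$ and $a=\eps/(\tau+2\gamma)$ \cite{Gomez2008}. For short durations, $a\simeq\eps/2\gamma$ and the saved work is $\eps^2G_0\tau/4\gamma$ \cite{Blaber2026}. Both agree with Eq.~\eqref{eq:sumrule}.

For the parametric oscillator studied in Ref.~\cite{Bonanca2018}, with $U=\lambda_0q^2/2$ and $V=q^2/2$, the proviso about degeneracy can be dropped. Put $x^2=\la q^2\ra$ and $Y=\la q^2\ra\la p^2\ra-\la qp\ra^2$. Then $\dot Y=2\gamma(x^2-Y)$ and $Y(0)=x(0)^2=1/\lambda_0$. Any smooth positive $x(t)$ with this initial value is produced by $\lambda_0+\dot\Lambda=(Y/x^3-\ddot x-\gamma\dot x)/x$ and $a=-\dot x(0)/x(0)$. With the best final peak,
\begin{equation}
W=\gamma\int_0^\tau\Big(\dot x^2+\frac{Y}{x^2}-1\Big)\td t+\Big[\frac{Y}{2x^2}+\frac{(\lambda_0+\eps)x^2}{2}\Big]_{t=\tau}-1 .
\end{equation}
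Write $u=x^2-Y$, and let $(\vartheta+x^{-2})/2$ be the multiplier of the constraint $2\gamma u-\dot Y=0$. The Euler--Lagrange equations (cf.\ the Appendix of Ref.~\cite{Gomez2008}) become
\begin{equation}
\ddot x=x\vartheta+u/x^3,\qquad \dot u=2x\dot x-2\gamma u,\qquad \dot\vartheta=2\gamma\vartheta+2\dot x/x^3 ,
\end{equation}
with $u(0)=\vartheta(\tau)=0$ and with $2\gamma\dot x=Y/x^3-(\lambda_0+\eps)x$ at $t=\tau$.

Given $x(t)$, this is a linear system for $(\dot x,u,\vartheta)$ with nonnegative off-diagonal coefficients. If $a=0$ and $\vartheta(0)\ne0$, all three components keep the sign of $\vartheta(0)$ and $|\vartheta|$ grows, contradicting $\vartheta(\tau)=0$. If $a=0$ and $\vartheta(0)=0$, all three vanish, and the final condition forces $\eps=0$. Both peaks are therefore present for all parameter values.

\section{Performance of optimal protocols from class 1 \label{sec:class1}}

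We now drop Eq.~\eqref{eq:closed} and fix $\tau$ and $\gamma_0$. Unless stated otherwise, constants in this section are independent of $\gamma\le\gamma_0$. Linear-response theory replaces $\Wi$ by \cite{Acconcia2015,Bonanca2018}
\begin{equation}
\label{eq:lr}
W_\mathrm{LR}=\frac12\int_0^\tau\!\!\int_0^\tau\Psi(t-t')\,\dot\lambda(t)\dot\lambda(t')\,\td t\,\td t',\qquad \Psi(t)=\la v_tv_0\ra ,
\end{equation}
where $v_t=V(q_t)-\la V\ra_0$ is evaluated along the undriven dynamics. To compare the two functionals, we first write the exact $\Wi$ as a squared norm.

Let $\Sigma=\int\dot\lambda\,V(q_t)\,\td t-\Delta F$ be the fluctuating irreversible work. Put $J=P\cdot\nabla V$ and $f=P\cdot\nabla^2V\,P-\nabla U\cdot\nabla V-\gamma J$. We integrate by parts twice, using Eq.~\eqref{eq:goh}. The terms cubic in $\Lambda$ cancel, and
\begin{equation}
\label{eq:Sigma}
\Sigma=\big[\eps V-\ell J+\ell^2K\big]_{t=\tau}-\Delta F+\int_0^\tau\Lambda\,(f\,\td t+\sigma\nabla V\cdot\td B)+\int_0^\tau\Lambda^2(2\gamma K-P\cdot\nabla K)\,\td t .
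\end{equation}
This formula defines $\Sigma$ for every $z$. By Eq.~\eqref{eq:smooth} and Burkholder's inequality, $\Sigma$ is a smooth function of $(z,\eps,\sigma)$, for small $\eps$, with values in each $L^n$ space of random variables, $n<\infty$.

The stochastic integral in Eq.~\eqref{eq:Sigma} has quadratic variation at most $C|z|^2R^2$. For $|z|\le1$ the other terms are at most $C(|z|+|\eps|)R^2$. Hence, for any given $n$, the average $\la e^{n|\Sigma|}\ra$ is bounded when $|z|+|\eps|$ is small enough. Jarzynski's equality $\la e^{-\Sigma}\ra=1$ \cite{Jarzynski1997} then extends by continuity from smooth protocols to all small $z$. It gives
\begin{equation}
\label{eq:square}
\Wi=\la\Sigma+e^{-\Sigma}-1\ra=\tfrac12\|\Phi\|^2,\qquad \Phi=\psi(\Sigma),\quad \psi(x)=\mathrm{sgn}(x)\sqrt{2(x+e^{-x}-1)},
\end{equation}
where $\|\cdot\|^2=\la(\cdot)^2\ra$. The function $\psi(x)=x-x^2/6+\dots$ is smooth, and each of its derivatives is $O(e^{|x|/2})$. Therefore $\Phi$ has three bounded derivatives in $(z,\eps,\sigma)$, in the norm $\|\cdot\|$, for $|z|+|\eps|\le c$ and $\sigma^2\le2\gamma_0$. In particular,
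\begin{equation}
\label{eq:taylor}
\Phi=A_\gamma z+\eps v_\tau+Q,\qquad\|Q\|\le C(|z|+|\eps|)^2,\quad\|Q'\|\le C(|z|+|\eps|),\quad\|Q''\|\le C ,
\end{equation}
where $A_\gamma$ is a bounded linear map and primes denote $z$ derivatives.

For smooth protocols the linear part equals $\int\dot\lambda\,v_t\,\td t$, so $W_\mathrm{LR}=\frac12\|A_\gamma z+\eps v_\tau\|^2$. Applying Eq.~\eqref{eq:apriori} with $\eps=0$ to $\theta z$, and letting $\theta\to0$, gives
\begin{equation}
\label{eq:coercive}
\|A_\gamma z\|^2\ge c\gamma|z|^2 .
\end{equation}
Thus $W_\mathrm{LR}$ has a unique minimizer $\eps z_\gamma$, with minimal value $\eps^2w_\gamma$. This is the optimal protocol of linear-response theory, without truncation to finitely many modes.

Let $0<|\eps|\le c_0\gamma$, with $c_0$ small, and put $\eta=|\eps|/\sqrt\gamma$. Then $\eta^2\le c_0|\eps|$, $\eta\le c_0\sqrt\gamma$, and $|\eps|\le C\eta$. Consider the closed convex set
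\begin{equation}
\mathcal{E}=\big\{z:\ \|A_\gamma z\|\le3|\eps|\sqrt{\Psi(0)}\,\big\}.
\end{equation}
It contains $\eps z_\gamma$, because $\|A_\gamma z_\gamma\|\le\|v_\tau\|=\sqrt{\Psi(0)}$. It also contains every $z$ with $\Wi(z)\le\Psi(0)\eps^2$. Indeed, such a $z$ has $|z|\le C\eta$ by Eq.~\eqref{eq:apriori}, and then $\|A_\gamma z\|\le(\sqrt2+1)|\eps|\sqrt{\Psi(0)}+C\eta^2$ by Eq.~\eqref{eq:taylor}. The quench has $\Wi=\Psi(0)\eps^2/2+O(\eps^3)$. Every minimizing sequence therefore eventually lies in $\mathcal{E}$, which makes the following argument global.

On $\mathcal{E}$ we have $|z|\le C\eta$, $\|\Phi\|\le C|\eps|$, and $\|Q'y\|\le Cc_0\|A_\gamma y\|$ for every direction $y$. For small $c_0$, Eq.~\eqref{eq:coercive} gives
\begin{equation}
\label{eq:convex}
\Wi''[y,y]=\|A_\gamma y+Q'y\|^2+\la\Phi\,Q''[y,y]\ra\ge\tfrac12\|A_\gamma y\|^2\ge c\gamma|y|^2 .
\end{equation}
The exact work is thus strongly convex on $\mathcal{E}$, and all minimizing sequences converge in norm to one point $z^*$. Every optimal generalized protocol is a weak limit of such a sequence. Hence $(z^*,0)$ is the only optimum.

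To find its form, add $\sqrt{2\theta m}\,\sin nt$ to $\Lambda^*$, where $m\geq0$ is continuous and $\theta>0$ is small, and let $n\to\infty$. These protocols eventually lie in $\mathcal{E}$, so Eq.~\eqref{eq:convex} gives $W(z^*,\theta m\,\td t)\ge W(z^*)+c\gamma\theta\int m\,\td t$. By Eq.~\eqref{eq:var}, $h_2\ge c\gamma$, and by Eq.~\eqref{eq:reg}, $\Lambda^*$ is smooth. The second variation is nondegenerate, so Eq.~\eqref{eq:noether} shows that both peaks are nonzero.

We next estimate the performance of $\eps z_\gamma$. At this point the linear part of $\Phi$ is orthogonal to the range of $A_\gamma$. Therefore
\begin{equation}
|\Wi'(\eps z_\gamma)[y]|=|\la Q\,A_\gamma y\ra+\la\Phi\,Q'y\ra|\le C\eta^2\|A_\gamma y\|+C|\eps|\,\eta\,|y|\le C\eta^2\|A_\gamma y\| .
\end{equation}
With $y=z^*-\eps z_\gamma$, Eq.~\eqref{eq:convex} yields
\begin{equation}
0\ge\Wi(z^*)-\Wi(\eps z_\gamma)\ge-C\eta^2\|A_\gamma y\|+\tfrac14\|A_\gamma y\|^2 .
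\end{equation}
Hence $\|A_\gamma y\|\le C\eta^2$, and the two works differ by at most $C\eta^4$. Equation~\eqref{eq:taylor} also gives $|\Wi(\eps z_\gamma)-\eps^2w_\gamma|\le C|\eps|\eta^2$.

Finally, fix $\gamma$, so that $z^*=\eps z_\gamma+O(\eps^2)$. By Eq.~\eqref{eq:reg}, $\Lambda^*$ and $\dot\Lambda^*$ are polynomials in moments, divided by powers of $h_2$. By Eq.~\eqref{eq:smooth}, moments are smooth functions of $(z,\eps)$ with values in $C[0,\tau]$. At $(z,\eps)=(0,0)$ we have $\phi_t=H_0$, $h_2=\gamma G_0$, and $\Lambda^*=0$. Taylor's theorem now shows that $\Lambda^*/\eps$ converges in $C^1[0,\tau]$ with error $O(\eps)$. Its limit must be the $L^2$ limit, which is the impulse of $z_\gamma$.

\medskip
\noindent\textbf{Second main result.} \emph{Assume \textup{(A)} and \textup{(B)}. There are $c_0,C>0$, depending only on $U$, $V$, $\tau$, and $\gamma_0$, such that for $0<\gamma\le\gamma_0$ and $0<|\eps|\le c_0\gamma$ the optimal protocol is unique. It has the form \eqref{eq:form} with smooth $\Lambda$ and $a,b\ne0$, and}
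\begin{equation}
\label{eq:regret}
|\Wi^*-\eps^2w_\gamma|\le C\,\frac{|\eps|^3}{\gamma},\qquad 0\le\Wi(\eps z_\gamma)-\Wi^*\le C\,\frac{\eps^4}{\gamma^2}.
\end{equation}
\emph{At fixed $\gamma$, the weights of its peaks, the heights of its steps, and its interior values agree with linear response up to $O(\eps^2)$.}
\medskip

In units of $\eps^2$, the error of the predicted work is at most of first order in $|\eps|/\gamma$, whereas the loss from using the predicted protocol is at most of second order. This is a precise sense in which the protocols are more accurate than the approximation they come from, as Refs.~\cite{Bonanca2018,Kamizaki2022} suggested.

\section{Limits of the linear-response approach \label{sec:limits}}

The condition $|\eps|\le c_0\gamma$ is more restrictive than weak driving alone. To see that a condition of this kind is needed, we compute the minimal work in the limit
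\begin{equation}
\label{eq:limit}
\eps\to0,\qquad\gamma/|\eps|\to\kappa\in(0,\infty).
\end{equation}

In this section $v_t$ and $K_t=K(q_t)$ refer to the undriven Hamiltonian flow, $\gamma=0$. Then $A_0z=\int\Lambda\,\ddot v_t\,\td t-\ell\,\dot v_\tau$. The closure of the range of $A_0$ is the closed span of the differences $v_t-v_\tau$, $0\le t\le\tau$. Let $\Pi$ project onto its orthogonal complement, and put
\begin{equation}
r=\Pi v_\tau .
\end{equation}
Thus $\eps^2\|r\|^2/2$ is the infimum of Eq.~\eqref{eq:lr} for the isolated system. We make one further assumption.
\begin{itemize}
\item[(C)] The support of the spectral measure $S$ of $\la v_tv_0\ra$ has a finite accumulation point.
\end{itemize}
This holds whenever the spectrum has a continuous part. It makes $A_0$ injective. Indeed, $\|A_0z\|$ is the $L^2(S)$ norm of the entire function $\omega^2\int\Lambda e^{i\omega t}\td t+i\omega\ell e^{i\omega\tau}$, which vanishes identically only if $z=0$.

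Take $\eps>0$ first, and write $z=\sqrt\eps\,\zeta$. By Eq.~\eqref{eq:apriori}, $\zeta$ is bounded whenever $\Wi=O(\eps^2)$. Since $\sigma$ is also of order $\sqrt\eps$, we expand $\Phi$ jointly in $(z,\eps,\sigma)$. Because $\Phi$ vanishes at $z=0$, $\eps=0$ for all $\sigma$,
\begin{equation}
\Phi=A_0z+\eps v_\tau+Q_0(z)+\sigma Nz+O(\eps^{3/2}),
\end{equation}
with $Q_0$ quadratic and $N$ linear in $z$. The first three terms depend only on $X_0$. The term $Nz$ is linear in the noise, and so it is orthogonal to them. Hence, for bounded $\zeta$,
\begin{equation}
\label{eq:expansion}
\frac{\sqrt{2\Wi}}{\eps}=\Big(\big\|\eps^{-1/2}A_0\zeta+v_\tau+Q_0(\zeta)\big\|^2+2\kappa\,\|N\zeta\|^2\Big)^{1/2}+o(1).
\end{equation}

Consider a sequence $\zeta_n=(\Lambda_n,\ell_n)\rightharpoonup0$ with $\Lambda_n^2\,\td t\rightharpoonup\td m$, where $m$ is now a measure. We claim that
\begin{equation}
\label{eq:defect}
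A_0\zeta_n\to0,\qquad Q_0(\zeta_n)\to-\int\dot K_t\,\td m,\qquad\|N\zeta_n\|^2\to G_0\,m([0,\tau]),
\end{equation}
with the first two limits in norm. For each realization, $A_0\zeta_n$ and the first-order deviation of the trajectory are integrals of $\Lambda_n$ against continuous kernels, up to a multiple of $\ell_n$. They tend to zero, uniformly in time.

By Eqs.~\eqref{eq:Sigma} and \eqref{eq:square}, every term of $Q_0(\zeta_n)$ contains one of these quantities or $\ell_n$, except for $-\int\Lambda_n^2\,P\cdot\nabla K\,\td t$. Likewise, $N\zeta_n$ equals $\int\Lambda_n\nabla V\cdot\td B$, plus an ordinary integral of $\Lambda_n$ against a continuous function, plus a multiple of $\ell_n$. Dominated convergence, with the bound \eqref{eq:smooth}, and It\^o's isometry prove Eq.~\eqref{eq:defect}.

It follows that $\Wi^*/\eps^2$ tends to
\begin{equation}
\label{eq:wkappa}
w^*(\kappa)=\inf_{m\ge0}\Big\{\frac12\Big\|r-\Pi\int\dot K_t\,\td m\Big\|^2+\kappa\,G_0\,m([0,\tau])\Big\}.
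\end{equation}
For the lower bound, take protocols with $\mu=0$ whose work is within $o(\eps^2)$ of the minimum. Equation~\eqref{eq:expansion} forces $A_0\zeta\to0$, and injectivity gives $\zeta\rightharpoonup0$. We pass to a subsequence for which $m$ exists, apply $\Pi$ inside the first norm, and use Eq.~\eqref{eq:defect}.

For the upper bound, fix $z'$ and $m$, and choose oscillating $\zeta_n\rightharpoonup0$ that generate $m$, as in Sec.~\ref{sec:control}. Let $n$ grow so fast as $\eps\to0$ that $\|A_0\zeta_n\|=o(\sqrt\eps)$. For $z=\eps z'+\sqrt\eps\,\zeta_n$, the first norm in Eq.~\eqref{eq:expansion} tends to $\|A_0z'+v_\tau-\int\dot K_t\,\td m\|$. Taking the infimum over $z'$ and $m$ gives Eq.~\eqref{eq:wkappa}.

Negative $\eps$ amounts to replacing $V$ by $-V$, which reverses $r$ and preserves $K$. Now the map $X_0\mapsto(q_\tau,-p_\tau)$ preserves $\pi_0$ and sends $v_t$ to $v_{\tau-t}$ and $\dot K_t$ to $-\dot K_{\tau-t}$. It therefore commutes with $\Pi$ and fixes $r$. Thus $\la r\dot K_t\ra$ is odd about $t=\tau/2$, and $w^*$ is the same for both signs of $\eps$.

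It remains to find the true work of the linear-response protocol. The same expansion shows that the linear part of $\Phi$ at friction $\gamma$, evaluated at $\eps z$ and divided by $\eps$, is $A_0z+v_\tau+\sigma Nz+O(\sigma^2|z|+\sigma)$. Since $|z_\gamma|\le C/\sigma$, orthogonality gives $\liminf2w_\gamma\ge\|r\|^2$. For fixed $z'$, Eq.~\eqref{eq:coercive} and the minimality of $z_\gamma$ give
\begin{equation}
c\gamma|z_\gamma-z'|^2\le\|A_\gamma(z_\gamma-z')\|^2=\|A_0z'+v_\tau\|^2-2w_\gamma+o(1).
\end{equation}
We may choose $\|A_0z'+v_\tau\|$ arbitrarily close to $\|r\|$. Hence $2w_\gamma\to\|r\|^2$ and $\gamma|z_\gamma|^2\to0$. At $\eps z_\gamma$ the remainder in Eq.~\eqref{eq:taylor} is then $o(\eps)$, and $\Wi(\eps z_\gamma)/\eps^2\to\|r\|^2/2$.

To compare the two limits, we expand the expression in braces in Eq.~\eqref{eq:wkappa} as
\begin{equation}
\frac12\|r\|^2+\int\big(\kappa G_0-\la r\dot K_t\ra\big)\,\td m+\frac12\Big\|\Pi\int\dot K_t\,\td m\Big\|^2 .
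\end{equation}
If the first integrand is nowhere negative, $m=0$ is optimal. Otherwise we place a point mass at its minimum and optimize the weight, using $\|\Pi\dot K_t\|^2\le\la|\nabla K|^2\ra_0$.

\medskip
\noindent\textbf{Third main result.} \emph{Assume \textup{(A)--(C)}. In the limit \eqref{eq:limit}, $\Wi^*/\eps^2\to w^*(\kappa)$, whereas the linear-response protocol has $\Wi/\eps^2\to\|r\|^2/2$. The two limits agree if and only if}
\begin{equation}
\label{eq:kc}
\kappa\ge\kappa_c:=\frac{1}{G_0}\max_{0\le t\le\tau}\la r\dot K_t\ra .
\end{equation}
\emph{For $\kappa<\kappa_c$ they differ by at least $G_0^2(\kappa_c-\kappa)^2/\big(2\la|\nabla K|^2\ra_0\big)$.}
\medskip

Under Eq.~\eqref{eq:closed} we have $\dot K_t=\alpha\dot v_t$ and $\kappa_c=0$, so the standard trap models give no sign of this effect. It does occur for a single particle on a ring of length $2\pi$, with
\begin{equation}
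\label{eq:example}
U=0,\qquad V(q)=\cos q+\frac1{10}\cos2q+\sum_{n=5,15,25,\dots}e^{-n}\cos nq .
\end{equation}
The first two derivatives of $V-\cos q$ are bounded by $1/4$ and $3/5$, respectively. At a critical point $|\sin q|\le1/4$, so $|\cos q|>3/5$ and $V''\ne0$. Thus (A) and (B) hold.

The free motion is $q_t=q+pt$. Let $V_n$ and $K_n$ be the complex Fourier coefficients of $V$ and $K$, and let $g_n$ be the centered Gaussian density of variance $n^2$. Then $S$ has the density $\sum_{n\ne0}|V_n|^2g_n(\omega)$, so (C) holds. Keeping one term with $n$ close to $|\omega|^{2/3}$ gives $S(\omega)\ge c\exp(-C|\omega|^{2/3})$.

We first show that $r\ne0$, by an argument familiar from prediction theory \cite{Dym1976}. There is a smooth, compactly supported function $\chi$, equal to one on $[0,\tau]$, with $|\hat\chi(\omega)|\le C\exp(-|\omega|^{3/4})$ \cite{Hormander}. Consider a finite sum $\sum_ic_iv_{t_i}$ with $t_i\in[0,\tau]$ and $\sum_ic_i=1$, and put $T(\omega)=\sum_ic_ie^{i\omega t_i}$. Then
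\begin{equation}
1=\sum_ic_i\chi(t_i)=\frac{1}{2\pi}\int\hat\chi\,T\,\td\omega\le\frac1{2\pi}\Big(\int\frac{|\hat\chi|^2}{S}\,\td\omega\Big)^{1/2}\,\Big\|\sum_ic_iv_{t_i}\Big\| .
\end{equation}
The last integral is finite, and $r$ is a limit of such sums. Hence $r\neq0$. Moreover, $r=\sum_nV_ne^{inq}\,\hat r(np)$, where $\hat r\neq0$ is the limit of $T$ in $L^2(S)$.

The harmonics of $K$ are sums and differences of two harmonics of $V$. Reducing them modulo ten shows that $V$ and $K$ share only $n=\pm1,\pm2$. The corresponding part of $K$ is $\frac1{10}\cos q-\frac14\cos2q$. Therefore
\begin{equation}
\la rK_t\ra=\sum_nV_nK_n\int\overline{\hat r(\omega)}\,e^{i\omega t}g_n(\omega)\,\td\omega=\int\overline{\hat r(\omega)}\,e^{i\omega t}\Big(\frac{g_1(\omega)}{20}-\frac{g_2(\omega)}{80}\Big)\td\omega .
\end{equation}
Since $g_1,g_2\le CS$, the Cauchy--Schwarz inequality shows that this is an entire function of $t$. It tends to zero for large real $t$. If it were constant on $[0,\tau]$, it would vanish identically. The bracket has only two zeros, so $\hat r$ would vanish, which is a contradiction.

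Thus $\la r\dot K_t\ra$ is not identically zero on $[0,\tau]$. Being odd about $\tau/2$, it takes positive values. For the potential \eqref{eq:example}, therefore, $\kappa_c>0$ \emph{for every duration}. The scale $|\eps|\sim\gamma$ in the second main result cannot be enlarged in general.

\section{Concluding remarks}

We have shown that the structure found numerically in Ref.~\cite{Bonanca2018} belongs to the exact nonlinear problem. For trap-driven systems a smooth protocol with boundary steps and peaks is globally optimal at every amplitude. The peaks are tied to time-translation invariance, which forces them to appear at every nondegenerate optimum and gives them equal kinetic energies.

At weak friction, the accuracy of the linear-response protocol is governed by the ratio $|\eps|/\gamma$. A fast oscillation generates the additional potential $|\nabla V|^2/2$. Its benefit is proportional to $|\eps|$ and its heat cost is proportional to $\gamma$. When the benefit wins, linear response misses the optimum at leading order, although the driving is arbitrarily weak. The corrected problem \eqref{eq:wkappa} is still convex and quadratic, and it needs only equilibrium correlations of $V$ and $|\nabla V|^2$.

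Our analysis assumes white noise, potentials with bounded second and higher derivatives, and one unconstrained parameter that enters the Hamiltonian linearly. Limits on the speed of the control lead to a different problem \cite{Muratore2026}. The constants in Eq.~\eqref{eq:regret} depend on the system and on the duration, and we give no performance guarantee for linear-response protocols at large amplitude. For couplings that violate Eq.~\eqref{eq:closed}, it also remains open whether the optimum at finite $\eps$ and $\gamma$ can have $\mu\ne0$.

\begin{thebibliography}{99}
\bibitem{Salamon1983} P. Salamon and R. S. Berry, Phys. Rev. Lett. \textbf{51}, 1127 (1983).
\bibitem{Sivak2012} D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. \textbf{108}, 190602 (2012).
\bibitem{Seifert2012} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
\bibitem{Schmiedl2007} T. Schmiedl and U. Seifert, Phys. Rev. Lett. \textbf{98}, 108301 (2007).
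\bibitem{Blaber2021} S. Blaber, M. D. Louwerse, and D. A. Sivak, Phys. Rev. E \textbf{104}, L022101 (2021).
\bibitem{Zhong2022} A. Zhong and M. R. DeWeese, Phys. Rev. E \textbf{106}, 044135 (2022).
\bibitem{Gomez2008} A. Gomez-Marin, T. Schmiedl, and U. Seifert, J. Chem. Phys. \textbf{129}, 024114 (2008).
\bibitem{Luo2026} T. Luo and Y. Zhang, \emph{Optimal transition in underdamped systems with memory}, arXiv:2605.30897.
\bibitem{Yao2026} K. Yao, R. Bao, and Z. Hou, \emph{Finite-time minimum-work protocols for underdamped traps driven by active forces}, arXiv:2610.38653.
\bibitem{Sanders2024} J. Sanders, M. Baldovin, and P. Muratore-Ginanneschi, \emph{Minimal work protocols for inertial particles in non-harmonic traps}, arXiv:2407.15678.
\bibitem{Blaber2026} S. Blaber, \emph{Delta-function kicks are optimal for rapidly driven inertial stochastic systems}, arXiv:2608.25070.
\bibitem{Bonanca2018} M. V. S. Bonan\c{c}a and S. Deffner, \emph{Minimal dissipation in processes far from equilibrium}, Phys. Rev. E \textbf{98}, 042103 (2018).
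\bibitem{Naze2022} P. Naz\'e, S. Deffner, and M. V. S. Bonan\c{c}a, \emph{Optimal finite-time processes in weakly driven overdamped Brownian motion}, arXiv:2206.03937.
\bibitem{Naze2023} P. Naz\'e, \emph{Analytical solution for optimal protocols of weak drivings}, arXiv:2305.08597.
\bibitem{Loos2024} S. A. M. Loos, S. Monter, F. Ginot, and C. Bechinger, Phys. Rev. X \textbf{14}, 021032 (2024).
\bibitem{Kamizaki2022} L. P. Kamizaki, M. V. S. Bonan\c{c}a, and S. R. Muniz, Phys. Rev. E \textbf{106}, 064123 (2022).
\bibitem{DAmbrosia2025} S. D'Ambrosia, A. Zhong, and M. R. DeWeese, \emph{Higher-order response theory in optimal stochastic thermodynamics}, arXiv:2512.24540.
\bibitem{Goh1966} B. S. Goh, SIAM J. Control \textbf{4}, 309 (1966).
\bibitem{Bressan1993} A. Bressan and F. Rampazzo, SIAM J. Control Optim. \textbf{31}, 1205 (1993).
\bibitem{Landau} L. D. Landau and E. M. Lifshitz, \emph{Mechanics}, 3rd ed. (Pergamon, Oxford, 1976), Sec.~30.
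\bibitem{Acconcia2015} T. V. Acconcia and M. V. S. Bonan\c{c}a, Phys. Rev. E \textbf{91}, 042141 (2015).
\bibitem{Jarzynski1997} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997); Phys. Rev. E \textbf{56}, 5018 (1997).
\bibitem{Dym1976} H. Dym and H. P. McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem} (Academic Press, New York, 1976).
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1983), Chap.~1. Any cutoff function of Gevrey order strictly between $1$ and $4/3$ has the stated decay.
\bibitem{Muratore2026} P. Muratore-Ginanneschi and J. Sanders, \emph{What is a minimum work transition in stochastic thermodynamics?}, arXiv:2603.11995.
\end{thebibliography}

\end{document}
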